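\documentclass[a4paper,pre,aps,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\Deff{D_{\rm eff}}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\Var{\operatorname{Var}}

\begin{document}

\title{Exact laws for non-monotonic diffusion under active and thermal driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive particle stirred by an active or hot partner on a ring diffuses fastest at intermediate driving. This effect has so far been described by two limiting approximations, one with fitted parameters, and was expected to take the same form for all active drivers that share a velocity autocorrelation. We treat the interacting problem exactly, for a general pair potential and any degree of reciprocity. We obtain the effective diffusivity in closed form at every driving strength, both for a thermal driver and for a run-and-tumble driver acting on an athermal particle. We then derive the strong-driving laws and show that they are not universal. For a run-and-tumble driver of speed $v_0$, the excess diffusivity decays as $v_0^{-2}$, with an amplitude that has a minimum as a function of the persistence time. For active Brownian and active Ornstein--Uhlenbeck drivers it decays as $v_0^{-1}$, with an explicit amplitude independent of persistence, reciprocity and temperature. These laws hold at arbitrary coupling strength, and they prove non-monotonic transport for all four drivers.
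\end{abstract}

\maketitle

\section{Introduction}

A particle in contact with a nonequilibrium partner inherits some of its fluctuations. The transfer can be computed when the coupling is harmonic~\cite{Paul} or when the partners form a dilute gas of hot spheres~\cite{Ilker}. On an infinite line, a single nonreciprocal Brownian driver with a short-range force produces subdiffusion~\cite{Basu}, whose amplitude is now known~\cite{Baule}. For active baths, the induced forces have been obtained from free-particle statistics by expanding in the coupling strength~\cite{Pei,Woo}.

On a ring the driver keeps returning, and the passive particle diffuses normally. Patel, Sarkar, Basu and Chaudhuri~\cite{Patel} found in simulations that its diffusivity $\Deff$ first rises and then falls with the drive. They described the rise by a harmonic approximation. They described the fall by a Gaussian model force with two fitted parameters, averaged over noninteracting trajectories. This gave the decay $(v_0^2\tau)^{-1}$, where $v_0$ is the propulsion speed and $\tau$ the persistence time. They argued that the same results apply to run-and-tumble particles (RTPs), active Brownian particles (ABPs) and active Ornstein--Uhlenbeck particles (AOUPs), because these share an exponential velocity autocorrelation.

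What does the interacting model itself predict, and does it distinguish between these drivers? We answer both questions. Equation~\eqref{rtp} gives $\Deff$ at all speeds for an RTP acting on an athermal particle, including the region of the maximum. Equation~\eqref{rtplarge} gives the RTP decay at any temperature, and contains two terms missing from the earlier law. Equation~\eqref{main} shows that ABP and AOUP drivers have a different decay exponent. Equation~\eqref{thermal} solves the thermal problem completely.

The closest exact results are for one particle in a periodic force field: those of Lifson and Jackson~\cite{LJ} for Brownian motion, and of Le Doussal, Majumdar and Schehr~\cite{LMS} for an RTP. They determine the diffusion of the separation between our two particles. They do not determine $\Deff$, which also involves the correlation of the separation with the motion of the pair.

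Section~\ref{active} treats active driving and Sec.~\ref{passive} thermal driving. Section~\ref{discussion} explains the origin of the two exponents, and Sec.~\ref{conclusion} lists what remains open. The strong-driving laws are proved in the appendices.

\section{Active driving}\label{active}

A passive particle at $x$ and a driver at $y$ move on a ring of length $L$. With $r=x-y$, the model of Ref.~\cite{Patel} reads
\begin{align}
\dot x&=F(r)+\sqrt{2D}\,\eta(t),\\
\dot y&=-\mu F(r)-v_0u(t).
\end{align}
Here $\eta$ is unit white noise and $F=-V'$. The parameter $\mu\ge0$ measures reciprocity, with $\mu=1$ the reciprocal case. We take $V$ to be even, $L$-periodic, continuous, piecewise smooth and nonconstant. An example is the potential of Ref.~\cite{Patel},
\begin{equation}
V(r)=k\lambda e^{-|r|/\lambda},\qquad |r|\le L/2.\label{expo}
\end{equation}

The propulsion $u$ is a stationary Markov process with generator $\cA$. For the RTP, $u=\pm1$ flips at rate $1/(2\tau)$. For the other two drivers,
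\begin{align*}
\text{ABP:}&\quad u=\sqrt2\cos\theta,&\cA&=\tau^{-1}\partial_\theta^2,\\
\text{AOUP:}&\quad u=\theta,&\cA&=\tau^{-1}(\partial_\theta^2-\theta\partial_\theta).
\end{align*}
In all three cases $u$ and $-u$ have the same law, and $\la u(t)u(0)\ra=e^{-|t|/\tau}$.

We study $\Deff=\lim_{t\to\infty}\Var X_t/(2t)$, where $X_t$ is the unfolded displacement of the passive particle. We write
\begin{equation}
g=1+\mu,\qquad f=gF,\qquad v_c=\sup|f|.
\end{equation}
A prime denotes $\partial_r$, and an overbar denotes the uniform average over $r$ at fixed internal state. We also set $\Var V=\overline{V^2}-\overline V{}^2$.

\subsection{Exact theory of long-time diffusion}

For every $\mu$ the separation obeys a closed equation,
\begin{equation}
\dot r=f(r)+v_0u+\sqrt{2D}\,\eta .
\end{equation}
Together with the internal state, it has the generator
\begin{equation}
\cL=D\partial_r^2+(f+v_0u)\partial_r+\cA .
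\end{equation}
Suppose this process is ergodic, with stationary average $\la\cdot\ra$. The symmetry $(r,u)\to(-r,-u)$ gives $\la F\ra=0$. Following the standard homogenization method~\cite{Pavliotis}, we introduce the periodic corrector $\chi$ through
\begin{equation}
-\cL\chi=F.\label{cell}
\end{equation}
Then $X_t+\chi$ is a martingale, and $\chi$ itself does not contribute to the growth of the variance. The quadratic variation gives
\begin{align}
\Deff&=D\la(1+\chi')^2\ra+\la\Gamma\ra\label{qv}\\
&=D+\la F\chi+2D\chi'\ra,\label{gk}
\end{align}
where $\Gamma=\frac12\cA\chi^2-\chi\cA\chi$. The second line follows from $\la\cL\chi^2\ra=0$.

\subsubsection{Small activity}

Let $D=0$ and $v_0\max|u|\le v_c$. Since $f$ is odd, it reaches both $v_c$ and $-v_c$, possibly as one-sided limits. Next to a point $r_*$ of the first kind, $\dot r\ge-C|r-r_*|$ for some constant $C$, so $r$ cannot pass it to the left. Similarly, it cannot pass $-r_*$ to the right. By periodicity the unfolded separation stays bounded.

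Now $gx=r+(\mu x+y)$ and $\mu\dot x+\dot y=-v_0u$. Hence
\begin{equation}
\Deff=v_0^2\tau/g^2.\label{locked}
\end{equation}
At $D=0$, the harmonic result of Ref.~\cite{Patel} is therefore exact up to $v_0=v_c$ for the RTP, and up to $v_0=v_c/\sqrt2$ for the ABP.

\subsubsection{Run-and-tumble driving at arbitrary activity}

Let $D=0$ and $v_0>v_c$. Define
\begin{equation}
\omega=\frac{v_0^2}{v_0^2-f^2},\qquad
\Phi(r)=-\frac1\tau\int_0^r\frac{f\,dr}{v_0^2-f^2},
\end{equation}
and
\begin{equation}
Z_0=\overline\omega,\qquad Z_\pm=\overline{\omega e^{\pm\Phi}}.
\end{equation}
The function $\Phi$ is the active potential of Ref.~\cite{LMS}. It is periodic because $f$ is odd. The stationary density of $(r,u)$ is proportional to $e^{-\Phi}/(v_0+uf)$~\cite{LMS}. Thus $r$ has density $\omega e^{-\Phi}/(LZ_-)$.

Write $\chi=A(r)+uB(r)$, so that $\Gamma=B^2/\tau$. Equation~\eqref{cell} becomes
\begin{equation}
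fA'+v_0B'=-F,\qquad v_0A'+fB'=B/\tau .
\end{equation}
Substitution shows that these equations are solved by
\begin{equation}
1+gA'=\frac{\omega e^{\Phi}}{Z_+},\qquad
gB=v_0\tau\Big(\frac{e^\Phi}{Z_+}-1\Big).
\end{equation}
The normalization ensures $\overline{A'}=0$, so $\chi$ is periodic. Using $\la e^\Phi\ra=Z_0/Z_-$ and $\la e^{2\Phi}\ra=Z_+/Z_-$ in Eq.~\eqref{qv}, we obtain
\begin{equation}
\boxed{\Deff=\frac{v_0^2\tau}{(1+\mu)^2}\left[1-\frac{2Z_0-1}{Z_+Z_-}\right].}\label{rtp}
\end{equation}
Equations~\eqref{locked} and \eqref{rtp} cover every speed. The separation diffuses with coefficient $v_0^2\tau/(Z_+Z_-)$~\cite{LMS}. The term containing $Z_0$ comes from its covariance with $\mu x+y$.

Since $Z_0>1$, Eq.~\eqref{locked} is a strict upper bound above threshold. The bracket in Eq.~\eqref{rtp} can also be written as
\begin{equation}
\frac{(Z_0-1)^2+(Z_+Z_--Z_0^2)}{Z_+Z_-}.\label{split}
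\end{equation}
Both terms are positive, the second by the Cauchy--Schwarz inequality.

For the potential~\eqref{expo}, $v_c=gk$. Put $z=|f|/v_0$, $a=v_c/v_0$ and $\gamma=\lambda/(2v_0\tau)$. After a shift of $\Phi$, which leaves $Z_+Z_-$ unchanged,
\begin{equation}
Z_j=\frac{2\lambda}{L}\int_{ae^{-L/2\lambda}}^{a}\frac{dz}{z(1-z^2)}
\Big(\frac{1+z}{1-z}\Big)^{j\gamma},\label{Zj}
\end{equation}
with $j=0,\pm1$.

Let $\epsilon=1-a\to0^+$ and $\gamma_c=\lambda/(2v_c\tau)$. Then $Z_0\simeq(\lambda/L)\ln(1/\epsilon)$ and $Z_+\propto\epsilon^{-\gamma_c}$, while $Z_-$ has a positive limit. Consequently, for some $c>0$,
\begin{equation}
1-\frac{g^2\Deff}{v_0^2\tau}\simeq c\,\epsilon^{\gamma_c}\ln\frac1\epsilon .
\end{equation}
This must be compared with the growth of the factor $v_0^2$, which is linear in $\epsilon$. If $\tau\ge\lambda/(2gk)$, the diffusivity has a cusp-shaped local maximum exactly at $v_0=gk$, of height $k^2\tau$. For smaller $\tau$ it continues to rise beyond the threshold.

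\subsubsection{Large activity}

We now allow thermal noise and let $v_0\to\infty$ with all other parameters fixed. The interaction is not assumed to be weak.

For the RTP and any $D\ge0$, Appendix~\ref{appRTP} proves
\begin{align}
\lim_{v_0\to\infty}v_0^2(\Deff-D)={}&\frac{\Var V}{\tau}+(1+\mu)^2\,\overline{F^2}^{\,2}\,\tau\nonumber\\
&+(3+2\mu)D\,\overline{F^2}.\label{rtplarge}
\end{align}
At $D=0$ this also follows by expanding Eq.~\eqref{split}, since $Z_0-1\simeq\overline{f^2}/v_0^2$ and $\Phi\simeq gV/(v_0^2\tau)$ up to a constant.

Only the first term has the $1/\tau$ dependence predicted in Ref.~\cite{Patel}. The amplitude decreases with persistence only up to
\begin{equation}
\tau_*=\frac{\sqrt{\Var V}}{(1+\mu)\overline{F^2}},
\end{equation}
and it increases beyond this value.

For the ABP and the AOUP, we assume one of the following:
\begin{itemize}
\item[(a)] $D>0$, with any $V$ in our class, including Eq.~\eqref{expo};
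\item[(b)] $D=0$, with $V$ smooth.
\end{itemize}
Let $V_q=\overline{Ve^{-iqr}}$ for $q\in(2\pi/L)\mathbb Z$, and let $p$ be the stationary density of $u$. Appendix~\ref{appCont} proves
\begin{equation}
\boxed{\Deff=D+\frac{\pi p(0)}{v_0}\sum_q|q|\,|V_q|^2+O(v_0^{-7/6}),}\label{main}
\end{equation}
where
\begin{equation}
\pi p(0)=\begin{cases}1/\sqrt2&\text{(ABP)},\\ \sqrt{\pi/2}&\text{(AOUP)}.\end{cases}
\end{equation}
In case (b), the error bound depends on $V$ only through the one-sided quantity $\kappa=\max V''$. It therefore stays uniform however sharply a repulsive cusp is rounded.

The leading term of Eq.~\eqref{main} does not depend on $\tau$, $\mu$ or $D$. The three drivers have the same velocity autocorrelation, yet they give different results. The ratio of the AOUP and ABP excess diffusivities tends to $\sqrt\pi$. The ratio of either one to the RTP excess diverges linearly in $v_0$.

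These laws also establish non-monotonicity. At $v_0=0$ we have $\Deff\le D$: this is immediate for $D=0$, and follows from Eq.~\eqref{thermal} below with $D_0=0$ otherwise. At large $v_0$, Eqs.~\eqref{rtplarge} and \eqref{main} show that $\Deff$ exceeds $D$ and tends to $D$. Thus $\Deff$ must rise and later fall, for every potential and every $\mu$ covered by these equations.

\subsection{System size dependence}

For the potential~\eqref{expo} with $L\gg\lambda$, we have $\Var V\simeq k^2\lambda^3/L$, $\overline{F^2}\simeq k^2\lambda/L$ and $V_q\simeq2k\lambda^2/[L(1+q^2\lambda^2)]$. The RTP law becomes
\begin{equation}
\Deff-D\simeq\frac{k^2\lambda}{Lv_0^2}\Big[\frac{\lambda^2}{\tau}+\frac{g^2k^2\lambda\tau}{L}+(3+2\mu)D\Big],
\end{equation}
so that $\tau_*\simeq\sqrt{\lambda L}/(gk)$. The leading term of Eq.~\eqref{main} becomes $2p(0)k^2\lambda^2/(Lv_0)$.

Reference~\cite{Patel} fits a force amplitude $f_0$ and a range separately for each ring size, at $v_0=5$, $\tau=10$, $D=0$ and $\mu=k=\lambda=1$. For a short range its theory gives $\Deff\approx f_0^2/(12v_0^2\tau)$. We can use this relation to convert Eq.~\eqref{rtp} into a prediction for $f_0$. Evaluating Eq.~\eqref{Zj} by expansion in the small exponent $\gamma=0.01$ gives:
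\begin{center}
\begin{tabular}{cccc}
\hline
$L$&$\Deff$, Eq.~\eqref{rtp}&implied $f_0$&fitted $f_0$~\cite{Patel}\\
\hline
32&$1.96\times10^{-3}$&2.43&2.44\\
64&$5.29\times10^{-4}$&1.26&1.22\\
128&$1.51\times10^{-4}$&0.67&0.66\\
\hline
\end{tabular}
\end{center}
The comparison is indicative, because the conversion neglects the fitted range. In all three cases the term $(Z_0-1)^2\propto L^{-2}$ supplies more than three quarters of Eq.~\eqref{split}. This explains why the fitted amplitude nearly halves when $L$ doubles.

\section{Passive driving}\label{passive}

We now replace $v_0u$ by an independent white noise of diffusivity $D_0$, and set $\Theta=D+D_0>0$. The separation has generator $\Theta\partial_r^2+f\partial_r$ and stationary density proportional to $e^{-gV/\Theta}$. The periodic solution of Eq.~\eqref{cell} is
\begin{equation}
1+g\chi'=e^{gV/\Theta}\big/\,\overline{e^{gV/\Theta}}.
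\end{equation}
Both the mean and the mean square of $1+g\chi'$ equal the Lifson--Jackson factor~\cite{LJ}
\begin{equation}
M=\Big(\overline{e^{gV/\Theta}}\;\,\overline{e^{-gV/\Theta}}\Big)^{-1}<1.
\end{equation}
Hence $\la\chi'\ra=-(1-M)/g$ and $\la\chi'^2\ra=(1-M)/g^2$. The quadratic variation of $X_t+\chi$ is now governed by $\Deff=D\la(1+\chi')^2\ra+D_0\la\chi'^2\ra$, which gives
\begin{equation}
\boxed{\Deff=D+\frac{1-M}{(1+\mu)^2}\,\big[D_0-(1+2\mu)D\big].}\label{thermal}
\end{equation}

\subsection{Low diffusivity driving}

When $\Theta\ll g(\max V-\min V)$, the factor $M$ is exponentially small. Equation~\eqref{thermal} then reduces to the harmonic result $(\mu^2D+D_0)/g^2$ of Ref.~\cite{Patel}. The accuracy of that result is thus set by the barrier height, and a small contrast between $D_0$ and $D$ is not sufficient.

For any potential, the driver enhances diffusion if and only if
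\begin{equation}
D_0>(1+2\mu)D.
\end{equation}
At $\mu=1$ this is the temperature ratio of three that Ilker, Castellana and Joanny found for dilute, equal-sized spheres in two and three dimensions~\cite{Ilker}.

\subsection{High diffusivity driving}

For large $D_0$, $1-M\simeq g^2\Var V/\Theta^2$, and so
\begin{equation}
\Deff-D\simeq\Var V/D_0 .
\end{equation}
This confirms the exponent of Ref.~\cite{Patel} and fixes the amplitude. The excess diffusivity vanishes at $D_0=(1+2\mu)D$, is positive above this value, and tends to zero at infinity. It therefore has an interior maximum.

\section{Discussion}\label{discussion}

The results have a simple interpretation. An RTP always passes the passive particle at high speed. The force nearly cancels over a lap, and the incomplete laps between tumbles give the first term of Eq.~\eqref{rtplarge}.

The cancellation is not perfect, because the interaction slows the relative motion on one side of the encounter and speeds it up on the other. At $D=0$ a lap takes the time $LZ_0/v_0$. The passive particle is consequently dragged at the mean speed $v_0(1-1/Z_0)/g\simeq g\overline{F^2}/v_0$. This drift reverses at each tumble and gives the second term of Eq.~\eqref{rtplarge}. That term is of fourth order in the force, so a noninteracting propagator cannot produce it.

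The velocity of an ABP or AOUP instead passes continuously through zero. Let $\ell$ be the length scale of the potential. A driver with $|u|\lesssim\delta$ stays in this window for a time $\tau\delta^2$ and travels a distance $v_0\tau\delta^3$. It exerts a coherent force if $\delta\sim(\ell/v_0\tau)^{1/3}$. Such episodes occupy a fraction $p(0)\delta$ of the time, so they contribute
\[
\overline{F^2}\,p(0)\,\tau\delta^3\sim\overline{F^2}\,p(0)\,\ell/v_0
\]
to the diffusivity. The persistence time cancels.

This is the resonance mechanism of quasilinear plasma theory, with the resonance broadened as described by Dupree~\cite{Dupree}. The coefficient in Eq.~\eqref{main} is the one suggested by a weak-coupling calculation. Appendix~\ref{appCont} shows that it remains exact at any coupling. The physical reason is that the trapping window $|u|<v_c/v_0$ becomes much narrower than $\delta$.

\section{Conclusion}\label{conclusion}

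We have determined the diffusivity of a driven passive particle on a ring at all driving strengths for a thermal driver, and for an RTP driver at $D=0$. At strong driving, the velocity autocorrelation does not determine the transport. The RTP, whose velocity jumps over zero, gives a $v_0^{-2}$ decay. The ABP and AOUP, whose velocities diffuse through zero, give a $v_0^{-1}$ decay.

We have no closed form at intermediate activity for the ABP and AOUP, or for the RTP with $D>0$. Equation~\eqref{main} has not been proved for an unrounded cusp at exactly $D=0$, and its error exponent need not be optimal. Uniqueness of the maximum and the extension to many drivers also remain open.

\appendix

\section{Large activity: run-and-tumble driver}\label{appRTP}

In the appendices we write $v=v_0$, and $C$ denotes constants independent of $v$. The symbol $\la\cdot\ra_0$ denotes the average with $r$ uniform and the internal state stationary. The true stationary law has density $\rho$ relative to this reference law.

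Take $v>v_c$. On periodic functions,
\begin{equation}
(vu\pm D\partial_r)^{-1}G=\frac uv\int_0^\infty e^{-t}\,G\Big(r\mp\frac{uDt}{v}\Big)dt.\label{inv}
\end{equation}
This operator has supremum norm $1/v$. Multiplied by $v$, it converges to $uG$ at every continuity point of a bounded function $G$.

Let $h=\chi'$ and $\chi=A+uB$. Equation~\eqref{cell} reads
\begin{equation}
(vu+D\partial_r)h=-F-fh+uB/\tau .\label{heq}
\end{equation}
Averaging over $r$ gives $\overline B=\tau u\,\overline{fh}$. We also have $B'=\frac12[h(r,1)-h(r,-1)]$. Together these imply $\|B\|_\infty\le C\|h\|_\infty$.

Equations~\eqref{inv} and \eqref{heq} now give $v\|h\|_\infty\le\|F\|_\infty+C\|h\|_\infty$, so $\|h\|_\infty=O(1/v)$. The last two terms of Eq.~\eqref{heq} therefore vanish uniformly as $v\to\infty$, and
\begin{equation}
vh\to-uF,\qquad vB\to V-\overline V-g\tau\overline{F^2},\label{hlim}
\end{equation}
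boundedly and almost everywhere.

Next write $\rho=1+\zeta$, where $\overline\zeta=0$ for each $u$. The current $J=(f+vu)\rho-D\rho'$ satisfies $J'=\cA\zeta$ and $\overline J=vu+\overline{f\zeta}$. Hence $\|J-vu\|_\infty\le C\|\zeta\|_\infty$. By the definition of $J$,
\begin{equation}
(vu-D\partial_r)\zeta=-f-f\zeta+(J-vu).
\end{equation}
The same argument as before gives $v\zeta\to-uf$, boundedly and almost everywhere.

Since $\overline h=0$, Eq.~\eqref{qv} becomes
\begin{equation}
\Deff-D=2D\la\zeta h\ra_0+D\la\rho h^2\ra_0+\la\rho B^2\ra_0/\tau .
\end{equation}
Multiply by $v^2$ and use dominated convergence. The three terms tend to $2gD\overline{F^2}$, $D\overline{F^2}$ and $\Var V/\tau+g^2\tau\overline{F^2}^{\,2}$. Their sum is Eq.~\eqref{rtplarge}.

\section{Large activity: continuous velocities}\label{appCont}

We choose the time unit so that $\tau=1$, take $v$ large, and write $\|\phi\|^2=\la|\phi|^2\ra_0$. In both models $\la\phi(-\cA\psi)\ra_0=\la\phi_\theta\psi_\theta\ra_0$, and $-\cA$ has spectral gap one. In case (b), all constants $C$ below depend only on $L$, $\mu$ and $\kappa$.

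We use standard existence results. The process $(r,\theta)$ is elliptic in case (a). In case (b) it satisfies H\"ormander's bracket condition~\cite{Hormander}, because $u_\theta$ and $u_{\theta\theta}$ never vanish together. It is irreducible for large $v$ and has the Lyapunov function $1+u^2$. By Harris' theorem~\cite{MSH}, expectations of bounded observables converge exponentially to their stationary values, with a prefactor of order $1+u^2$.

For $H=F$, and for smooth compactly supported $H$, the equation $-\cL\psi=H-\la H\ra$ therefore has a solution that is $O(1+u^2)$. This solution is locally $H^2$ in case (a) and smooth in case (b). For the AOUP, a cutoff in $\theta$ and the Gaussian weight justify the integrations by parts below. These facts are used only at fixed $v$.

\subsection{A bound for the interacting generator}

Suppose that $\overline\phi=0$ for every $\theta$, and that
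\begin{equation}
-\cL\phi=G+c(\theta)\label{phi}
\end{equation}
for some function $c$. Set $m=0$ in case (a), and $m=f'+g\kappa\ge0$ in case (b). Define
\begin{equation}
N^2=\|\phi\|^2+\|\phi_\theta\|^2+D\|\phi'\|^2+\la m\phi^2\ra_0 .
\end{equation}
We claim that
\begin{gather}
\|\phi\|\le Cv^{-2/3}\|G\|,\qquad N\le Cv^{-1/3}\|G\|,\label{key}\\
\|\overline{f\phi'}\|\le CN.\label{avg}
\end{gather}
The proof adapts the cutoff-multiplier method for shear flows~\cite{CZG}. The additional difficulty here is the compressible drift $f\partial_r$.

First multiply Eq.~\eqref{phi} by $\phi$ and average. The terms containing $c$ and $v$ vanish, leaving
\[
\|\phi_\theta\|^2+D\|\phi'\|^2=\la G\phi\ra_0+\la f\phi'\phi\ra_0 .
\]
In case (a) the last term is at most $\frac D2\|\phi'\|^2+C\|\phi\|^2$. In case (b) it equals $-\frac12\la m\phi^2\ra_0+\frac12g\kappa\|\phi\|^2$. In both cases,
\begin{equation}
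N^2\le2\|G\|\,\|\phi\|+C\|\phi\|^2 .\label{energy}
\end{equation}

Let $\Psi$ be the periodic primitive of $\phi$ with $\overline\Psi=0$, so that $\max_r\Psi^2\le L^2\overline{\phi^2}$. For any $s(\theta)$ with $|s|\le1$,
\begin{equation}
|\la f\phi's\Psi\ra_0|\le CN\|\phi\|.\label{drift}
\end{equation}
In case (a), both Eq.~\eqref{drift} and Eq.~\eqref{avg} follow from $\|\phi'\|\le N/\sqrt D$. In case (b), integration by parts gives
\begin{gather*}
\la f\phi's\Psi\ra_0=-\la fs\phi^2\ra_0-\la f'\phi s\Psi\ra_0,\\
\overline{f\phi'}=-\overline{f'\phi}.
\end{gather*}
Here $|f|\le g\kappa L$, $|f'|\le m+g\kappa$ and $\overline m=g\kappa$. The Cauchy--Schwarz inequality with weight $m$ then gives both bounds.

Now take $s=\max\{-1,\min\{1,u/\delta\}\}$ with $\delta$ small, so that $|s_\theta|\le C/\delta$. Multiply Eq.~\eqref{phi} by $s\Psi$ and average. The term containing $c$ vanishes. So do $D\la s\phi\phi'\ra_0$ and $\la s\phi_\theta\Psi_\theta\ra_0$, which are averages of total $r$ derivatives. What remains is
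\begin{align}
v\la us\phi^2\ra_0&=\la Gs\Psi\ra_0+\la f\phi's\Psi\ra_0-\la\phi_\theta s_\theta\Psi\ra_0\nonumber\\
&\le C\big(\|G\|+N/\delta\big)\|\phi\|.\label{outer}
\end{align}
We have $us\ge0$ everywhere, and $us\ge\delta$ where $|u|\ge\delta$. Equation~\eqref{outer} thus controls $\phi$ away from the zeros of $u$.

The zeros of $u(\theta)$ are simple, so the set $|u|<\delta$ has length $O(\delta)$. On a fixed interval $I$ around each zero, the reference weight is bounded above and below, and
\[
\sup_I\phi^2\le C\int_I\big(\phi^2+|\phi\phi_\theta|\big)d\theta .
\]
It follows that $\la\phi^2\mathbf 1_{|u|<\delta}\ra_0\le C\delta N\|\phi\|$. Adding the two regions gives
\[
\|\phi\|\le C\Big[\frac{\|G\|}{v\delta}+\frac{N}{v\delta^2}+\delta N\Big].
\]
Choose $\delta=v^{-1/3}$ and insert Eq.~\eqref{energy}:
\[
\|\phi\|\le Cv^{-2/3}\|G\|+Cv^{-1/3}\big(\sqrt{\|G\|\,\|\phi\|}+\|\phi\|\big).
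\]
For large $v$, Young's inequality gives the first bound in Eq.~\eqref{key}. Equation~\eqref{energy} then gives the second.

\subsection{Stationary density}

Let $-\cL\psi=H-\la H\ra$, with $H$ smooth and compactly supported. Averaging with the reference law gives
\[
\la H\ra-\la H\ra_0=\la f\psi'\ra_0 .
\]
The function $\phi=\psi-\overline\psi$ satisfies Eq.~\eqref{phi} with $G=H$. By Eqs.~\eqref{key} and \eqref{avg}, the right-hand side above is at most $Cv^{-1/3}\|H\|$ in absolute value. By duality the density $\rho$ exists, and
\begin{equation}
\|\rho-1\|\le Cv^{-1/3}.\label{rho}
\end{equation}

\subsection{An approximate corrector}

On functions of $u$,
\[
\cA=[\beta-(\beta-1)u^2]\partial_u^2-u\partial_u,
\]
with $\beta=2$ for the ABP and $\beta=1$ for the AOUP. For $q\ne0$ put $K=v|q|$, and define the broadened resonance function~\cite{Dupree}
\begin{gather}
\varphi_q(u)=\int_0^\infty e^{ivqut}w(t)\,dt,\\
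w=e^{-\Lambda},\qquad \Lambda=Dq^2t+\beta K^2t^3/3 .\nonumber
\end{gather}
It solves $(Dq^2-ivqu-\beta\partial_u^2)\varphi_q=1$. Consequently $(Dq^2-ivqu-\cA)\varphi_q=1+e_q$, where
\begin{align}
e_q&=\big[(\beta-1)u^2\partial_u^2+u\partial_u\big]\varphi_q\nonumber\\
&=\int_0^\infty e^{ivqut}\big[(\beta-1)\partial_t^2(t^2w)-\partial_t(tw)\big]dt .
\end{align}
The second line follows by integration by parts in $t$.

Both $\varphi_q$ and $e_q$ have the form $\int_0^\infty e^{ivqut}W\,dt$. In each case $W$ is $e^{-\Lambda}$ times a fixed polynomial in $Dq^2t$ and $K^2t^3$. Hence $|W|\le Ce^{-\Lambda/2}$ and $|\partial_tW|\le C(\partial_t\Lambda)e^{-\Lambda/2}$. Estimating the integral directly, and again after one integration by parts, gives
\[
|\varphi_q|+|e_q|\le C\min\{K^{-2/3},(K|u|)^{-1}\}.
\]
Since $p$ is bounded near zero,
\begin{equation}
\|\varphi_q\|^2+\|e_q\|^2\le CK^{-5/3}.\label{modes}
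\end{equation}

Let $F_q=-iqV_q$, and set
\[
\chi_*=\sum_{q\ne0}F_qe^{iqr}\varphi_q,\qquad E=\sum_{q\ne0}F_qe^{iqr}e_q .
\]
The force has bounded variation, so $|qF_q|\le C$. In case (b) we have $|qF_q|\le\overline{|V''|}\le2\kappa$. Parseval's identity, Eq.~\eqref{modes} and the convergence of $\sum_{q\ne0}|q|^{-5/3}$ give
\begin{equation}
\|\chi_*\|+\|\chi_*'\|+\|E\|\le Cv^{-5/6}.\label{star}
\end{equation}
By construction, $-\cL\chi_*=F+E-f\chi_*'$.

\subsection{The diffusion coefficient}

Write the true corrector as $\chi=\chi_*+\psi$, and fix its additive constant by $\la\psi\ra_0=0$. Then $-\cL\psi=G$, with $G=f\chi_*'-E$ and $\|G\|\le Cv^{-5/6}$. Applying Eq.~\eqref{key} to $\phi=\psi-\overline\psi$ gives
\[
\|\phi\|\le Cv^{-3/2},\qquad N\le Cv^{-7/6}.
\]
The ring average satisfies $-\cA\overline\psi=\overline G+\overline{f\phi'}$. The spectral gap and Eq.~\eqref{avg} give $\|\overline\psi\|\le Cv^{-5/6}$. Combining these bounds with Eq.~\eqref{star},
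\begin{equation}
\|\chi\|+D\|\chi'\|\le Cv^{-5/6}.\label{chi}
\end{equation}

Since $\overline F=0$ and $\overline{\chi'}=0$, Eq.~\eqref{gk} becomes
\begin{align}
\Deff-D={}&\la F\chi_*\ra_0+\la F\phi\ra_0\nonumber\\
&+\la(\rho-1)(F\chi+2D\chi')\ra_0 .
\end{align}
The second term is $O(v^{-3/2})$. The third is $O(v^{-7/6})$, by Eqs.~\eqref{rho} and \eqref{chi}. The first equals $\sum_{q\ne0}|F_q|^2\la\varphi_q\ra_0$, with
\[
\la\varphi_q\ra_0=\frac1K\int_0^\infty\hat p(z)\,w(z/K)\,dz .
\]
Here $\hat p$ is the characteristic function of $u$. It equals $J_0(\sqrt2z)$ for the ABP and $e^{-z^2/2}$ for the AOUP.

In both cases the tail $T(z)=\int_z^\infty\hat p$ satisfies $T(0)=\pi p(0)$ and $|T(z)|\le Cz^{-1/2}$. Put $b=Dq^2/K$ and integrate by parts:
\begin{align*}
&\big|K\la\varphi_q\ra_0-\pi p(0)\big|\\
&\quad\le C\int_0^\infty z^{-1/2}\Big[be^{-bz}+\frac{\beta z^2}{K}e^{-\beta z^3/(3K)}\Big]dz\\
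&\quad\le C\big(b^{1/2}+K^{-1/6}\big).
\end{align*}
Because $|q|\ge2\pi/L$, this gives
\[
\la\varphi_q\ra_0=\frac{\pi p(0)}{v|q|}+O(v^{-7/6})
\]
uniformly in $q$. Summing with the weights $|F_q|^2=q^2|V_q|^2$, whose total is $\overline{F^2}$, proves Eq.~\eqref{main}.

\end{document}
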